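# Controllability and speed-up of rolling bodies with arbitrarily small rotors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex body that rolls without slipping on a plane and carries internal rotors is a nonholonomic system whose gyroscopic term is a control. For the Chaplygin sphere, the angular momentum about the contact point is conserved whatever the rotors do. We prove that, among real-analytic bodies of positive curvature, this is the only obstruction to controllability. Every other body can be steered exactly from any position, attitude and angular velocity to any other by three rotors with arbitrarily small momenta and torques. We also prove that rolling bodies undergo Fermi acceleration. For an open and dense set of bodies, two rotors with arbitrarily small periodic momenta produce motions whose energy grows linearly in time. For a class of Celtic stones, an open set of motions has energy of order $t^{2/3}$. The acceleration results follow from a criterion valid for general nonholonomic systems with gyroscopic terms.

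## 1 Introduction

Rigid bodies with internal rotors are a principal source of nonholonomic systems whose Lagrangian contains a term linear in the velocities. After Routh reduction of the rotor angles, the Lagrangian is
$$L=\mathcal K+B_a\,\eta^a-V, \tag{1.1}$$
where $\mathcal K$ and $V$ are the kinetic and potential energies, the $\eta^a$ are 1-forms on the configuration space, and the $B_a$ are the momenta of the rotors.

García-Naranjo, Marrero, Martín de Diego and Petit Valdés [12] developed the almost-Poisson description of these systems for constant $B$. They used it to explain the Hamiltonisation of the Suslov and Chaplygin sphere problems with a gyrostat. Their motivation comes from control, where $B$ depends on time and $\dot B$ is the torque of the motors. In this paper we determine what such rotors can achieve for a convex body rolling on a plane.

### 1.1 Motivation: rotors as controls

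Rotors cannot change the total angular momentum of a free rigid body. The same holds for the Chaplygin sphere, that is, a ball whose centre of mass is its geometric centre. Its two momentum integrals, one of which is the Casimir of the Hamiltonising bracket in [12], remain constant when $B$ varies. In both cases bounded rotors can neither stop a fast motion nor create one.

For other bodies the constraint exchanges angular momentum with the plane. This raises two questions.

1. Which states can be reached with rotors of bounded momentum and torque?
2. Can a periodic motion of the rotors make the energy grow without bound?

The second is the problem of nonholonomic Fermi acceleration, or *speed-up*. It is posed for rolling robots by Bizyaev, Borisov, Kozlov and Mamaev [2].

### 1.2 The rolling gyrostat

Consider a body of mass $m$ and central inertia tensor $\mathbb I$, bounded by a smooth convex surface of positive Gaussian curvature. It rolls on a horizontal plane under gravity $g>0$. Let $R\in SO(3)$ be its attitude, $\gamma=R^{-1}e_3$ the Poisson vector, $\omega$ the angular velocity in the body frame, and $x\in\mathbb R^2$ the contact point.

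The shape is encoded by the height $h(\gamma)$ of the centre of mass. With $\nabla$ the covariant derivative on the unit sphere, put
$$s=\nabla h,\qquad S=\nabla^2h+h\,\mathrm{Id},\qquad r=-h\gamma-s .$$
Then $r$ is the vector from the centre of mass to the contact point, and $\dot r=-S\dot\gamma$. The operator $S$ on $\gamma^\perp$ is symmetric and positive definite; its eigenvalues are the radii of curvature.

With three rotors of total momentum $B(t)\in\mathbb R^3$, the gyroscopic term is $B\cdot\omega$ and the equations of motion are (see e.g. [9])
$$\dot K=K\times\omega+\tau,\qquad \dot\gamma=\gamma\times\omega,\qquad \dot R=R\hat\omega,\qquad \dot x=R\dot r, \tag{1.2}$$
where
$$K=A(\gamma)\omega+B,\qquad A\omega=\mathbb I\omega+m\,r\times(\omega\times r),\qquad \tau=m\,\dot r\times(\omega\times r)+mg\,r\times\gamma .$$
In terms of the spatial momentum $k=RK$, the first equation reads
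$$\dot k=R\tau. \tag{1.3}$$
The body is a Chaplygin sphere exactly when $h$ is constant, and then $\tau=0$. As is customary in this model, the constraint is assumed to hold whatever reaction force it requires.

### 1.3 Summary of results

We answer the first question completely for real-analytic bodies. Theorem 3.1 states that **every such body other than a Chaplygin sphere is completely controllable**, with $B$ and any given number of its derivatives bounded by an arbitrarily small constant. The theorem also covers a large class of smooth bodies.

For the second question, Theorem 4.2 gives a criterion for any system of the form (1.1). Speed-up occurs when the linear response of a regular steady motion to the rotor momenta is not symmetric. Theorem 5.2 treats rolling bodies. It gives **motions with linearly growing energy for an open and dense set of bodies**, with an explicit rate, and slower power laws in more symmetric cases. Theorem 6.1 gives an open set of accelerating motions for Celtic stones. We do not obtain periodic speed-up for every analytic body other than the Chaplygin sphere; Remark 6.2 describes what is left open.

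The earlier results that we know on control by rotors concern spherical bodies: see Shen, Schneider and Bloch [19] for the Chaplygin sphere and top, and also [7, 11]. For bodies of general shape, controllability is known for the kinematic problem, in which the angular velocity is itself the control [17].

Global controllability with small inputs is classically deduced from recurrence [16, 10]. Recurrence fails here, since rolling bodies may have attractors. We use time reversal instead, in the spirit of Russell's principle [18], together with an energy argument related to the damping method of Jurdjevic and Quinn [13].

Speed-up has been established for the Chaplygin sleigh [2] and studied for the Suslov problem [3] and for wheeled vehicles [1]. For the Chaplygin top it was observed, and a general mechanism was conjectured, in [14, 8]. We know of no earlier proof for a convex body rolling on a plane. The Hamiltonian counterpart is Mather's acceleration theorem [5], whose mechanism is different.

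### 1.4 Structure of the paper

Section 2 collects identities for (1.2), and Section 3 proves the controllability theorem. Section 4 develops the general theory of speed-up, which is applied to rolling bodies in Section 5. Examples are treated in Section 6.

## 2 Dynamics of the rolling gyrostat

### 2.1 Basic identities

Write $\sigma=\omega\cdot\gamma$, so that $\omega=\sigma\gamma+\dot\gamma\times\gamma$. The subscript $\perp$ denotes projection onto $\gamma^\perp$. Define
$$E=\tfrac12\,\omega\cdot A\omega+mgh,\qquad \Phi=\tfrac12\left(\gamma\cdot\mathbb I\gamma-mh^2\right),\qquad w=\tfrac12|r|^2 .$$

**Lemma 2.1.** *The following identities hold.*

(i) $\dot E=-\dot B\cdot\omega$.

(ii) $\nabla w=Ss$, $\quad\gamma\cdot A\gamma=2\Phi+2mw$, $\quad(A\gamma)_\perp=\nabla\Phi$.

(iii) *For $a,\lambda\in\mathbb R^3$ and $u=\gamma\times a$,*
$$\lambda\cdot\big(Su\times(r\times a)\big)=(\lambda\cdot\gamma)\big[(a\cdot\gamma)\,s\cdot Su-h\,u\cdot(\gamma\times Su)\big]+(u\cdot s)\,(\gamma\times\lambda)\cdot Su .$$

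(iv) *Along solutions,*
$$\frac{d}{dt}(K\cdot\gamma)=\tau\cdot\gamma=m\big(\sigma\dot w-h\,\dot\gamma\cdot(\gamma\times S\dot\gamma)\big),$$
$$\frac{d}{dt}K_\perp=K_\perp\times\omega+mg\,\gamma\times s+O(|\dot\gamma|^2).$$

*Proof.* The first equation in (1.2) is equivalent to
$$A\dot\omega+m\,r\times(\omega\times\dot r)+\dot B=K\times\omega+mg\,r\times\gamma .$$
Its scalar product with $\omega$ gives (i). For (ii), use $\dot w=r\cdot\dot r=s\cdot S\dot\gamma$ and $A\gamma=\mathbb I\gamma+m|r|^2\gamma+mh\,r$.

The left side of (iii) equals $(a\times(h\gamma+s))\cdot(\lambda\times Su)$. Since $a=(a\cdot\gamma)\gamma+u\times\gamma$, we have
$$a\times(h\gamma+s)=-hu+(a\cdot\gamma)\,\gamma\times s+(u\cdot s)\gamma ,$$
and (iii) follows on splitting $\lambda=(\lambda\cdot\gamma)\gamma+\lambda_\perp$. Finally, (iv) follows from (1.2) and from (iii) with $a=\omega$, taking $\lambda=\gamma$ and $\lambda\perp\gamma$. ∎

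By (i), solutions do not blow up in finite time. The equations are invariant under $SE(2)$, and the reduced equations involve only $(\gamma,K)$. They are also *reversible*: if $(R,x,\omega,B)(t)$ is a solution, then so is $(R,x,-\omega,-B)(-t)$.

### 2.2 Prescribed motions

A *programme* is a smooth curve $(\gamma(t),\sigma(t))$ in $S^2\times\mathbb R$. It determines $\omega$ and $\tau$, and it determines $R$ and $x$ once their initial values are given. Its *impulse* is $j(t)=\int_0^tR\tau\,dt$. By (1.3), every programme is a motion of the body for the control
$$B(t)=R^{-1}\big(k(0)+j(t)\big)-A\omega. \tag{2.1}$$
If $R(0)$ is rotated about $e_3$, the impulse and the displacement of $x$ undergo the same rotation.

## 3 Controllability

Fix $\delta>0$ and an integer $n\ge1$. A *state* is a point $X=(R,x,\omega,B)$ with $|B|<\delta$. A control $B:[0,T]\to\mathbb R^3$ is *admissible* if it is smooth, is constant near each end point, and satisfies
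$$|B^{(i)}(t)|<\delta,\qquad i=0,\dots,n. \tag{3.1}$$
We write $X\to X'$ if some admissible control steers $X$ to $X'$. This relation is transitive.

Consider the following hypothesis on the shape.

**(H)** *The critical set of $h$ has empty interior and contains at most countably many circles.*

It holds if $h$ is a Morse function. It also holds if $h$ is analytic and not constant, because the critical set is then a compact analytic set of dimension at most one, and so has finite length.

**Theorem 3.1.** *If (H) holds, then $X\to X'$ for all states $X,X'$, for every choice of $\delta$ and $n$. In particular, a real-analytic body is completely controllable if and only if it is not a Chaplygin sphere.*

The "only if" part is the conservation of $k$. For the rest of this section we assume (H).

### 3.1 Creating momentum

A programme is *$\theta$-close* to $(\gamma_0,\sigma_0)$ if it differs from this constant programme by less than $\theta$, together with its derivatives up to order $n+1$.

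**Lemma 3.2.** *Let $\mathfrak B$ be a compact subset of the ball $|B|<\delta$. Suppose that the constant programme $(\gamma_0,\sigma_0)$ is a motion for every constant control in $\mathfrak B$. Then there is $\theta>0$ such that, if a programme is $\theta$-close to $(\gamma_0,\sigma_0)$ and its control stays within $\theta$ of $\mathfrak B$, that control satisfies (3.1).*

*Proof.* We have $\dot B=-\frac{d}{dt}(A\omega)+(A\omega+B)\times\omega+\tau$. Hence $\dot B,\dots,B^{(n)}$ are continuous functions of $B$ and of the $(n+1)$-jet of the programme. These functions vanish at the constant programme when $B\in\mathfrak B$. ∎

The next lemma is the step that is impossible for the Chaplygin sphere.

**Lemma 3.3.** *Let $\gamma_0$ be a critical point of $h$, and let $\sigma_0\ne0$, $\theta>0$ and $\mu\in\mathbb R$. There is a programme such that:*

(i) *it is $\theta$-close to $(\gamma_0,\sigma_0)$ and equals $(\gamma_0,\sigma_0)$ near its ends;*

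(ii) *$R$ and $x$ return to their initial values;*

(iii) *its total impulse is $\mu e_3$, and $j(t)$ stays within $\theta$ of the segment from $0$ to $\mu e_3$.*

*Proof.* We first describe an operation that we call *doubling*. A programme equal to a constant $(\gamma_1,\sigma_0)$ near both ends changes $R$ by a rotation about $e_3$. Prolong it by the constant programme, for a time at most $2\pi/|\sigma_0|$, until this rotation is a half-turn. Then repeat the prolonged programme.

The second copy is the first one rotated by a half-turn. Therefore $R$ and $x$ return to their initial values, and the horizontal impulses cancel. The prolongation contributes no vertical impulse, so the vertical impulse is doubled.

By (H), there is $\gamma_1$ arbitrarily close to $\gamma_0$ with $s(\gamma_1)\neq0$. Then $\nabla w(\gamma_1)\ne0$; let $e$ be the unit vector in this direction. Fix a non-zero $f\in C_c^\infty(0,1)$ and a small $\theta'>0$. For small $a\in\mathbb R$, consider the *cell*
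$$\gamma(t)=\exp_{\gamma_1}\big(af(t)e\big),\qquad \sigma(t)=\sigma_0+\theta'\dot f(t),\qquad 0\le t\le1 .$$
By Lemma 2.1(iv) and $\int\dot w\,dt=0$, its vertical impulse is
$$m\theta' a\,|\nabla w(\gamma_1)|\int_0^1\dot f^2\,dt+O(a^2).$$
Thus doubled cells with arbitrarily small $a$ realise every sufficiently small vertical impulse. A succession of them realises any vertical impulse. Within one doubled cell, $j$ varies by $O(|s(\gamma_1)|+|a|)$.

Now move from $\gamma_0$ to $\gamma_1$ in unit time with $\sigma=\sigma_0$, perform a succession of doubled cells, and return to $\gamma_0$ in unit time. The impulses of the two transfers tend to zero as $\gamma_1\to\gamma_0$. Choose the cells, with vertical impulses all of one sign, so that the total vertical impulse is exactly $\mu/2$. Then double the whole programme. Properties (i)–(iii) hold if $\theta'$, $|\gamma_1-\gamma_0|$ and the amplitudes $a$ are small enough. ∎

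### 3.2 Parked states

Let $\gamma_0$ be a critical point of $h$. A state is *parked over $\gamma_0$* if $\gamma=\gamma_0$, $\omega=0$ and $|B|<\delta/2$. Such a state is an equilibrium, and $k=RB$.

**Lemma 3.4.** (a) *If $X$ and $X'$ are parked over $\gamma_0$, then $X\to X'$.*

(b) *Every state sufficiently close to a state parked over $\gamma_0$ can be steered to a state parked over $\gamma_0$.*

*Proof.* (a) We use programmes that are close to $(\gamma_0,0)$, equal it near their ends, and keep $|k|\le3\delta/4$. Their controls are admissible by (2.1) and Lemma 3.2. Four manoeuvres are available.

*Turning.* With $\gamma\equiv\gamma_0$ and $\sigma$ small, we can rotate $R$ about $e_3$ by any angle. Neither $x$ nor $k$ changes.

*Vertical impulses.* Start a slow spin, apply Lemma 3.3, stop the spin, and restore $R$ by turning. This adds a prescribed vertical vector to $k$ and leaves $R$ and $x$ unchanged.

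*Horizontal impulses.* With $\sigma=0$, move in unit time to a nearby $\gamma_1$ where $s\neq0$, wait for a time $t_0$, and retrace the path. Then $R$ and $x$ return. The impulse is $j_0+t_0j_1$, where $j_1=mgR(\gamma_1\times s)$ is horizontal and non-zero, and $j_0\to0$ as $\gamma_1\to\gamma_0$.

Given a non-zero horizontal target, take $|j_0|$ smaller than its length. Choose $t_0$ so that the horizontal part of the impulse has the right length. Turn before and after the manoeuvre so that it has the right direction. Finally, cancel the vertical part of $j_0$ by the previous manoeuvre.

In the last two manoeuvres, $k$ stays as close as we wish to the segment joining its initial and final values. Any two points of the ball $|k|<\delta/2$ are joined inside it by horizontal and vertical segments. Hence $k$ can be set arbitrarily in this ball, with $R$ and $x$ fixed.

*Translations.* Start with $k=0$. With $\sigma=0$, move along a short geodesic to $\gamma_1\ne\gamma_0$. Since $S$ is invertible, $x$ is displaced by a vector $d\neq0$. Make a slow half-turn and retrace the geodesic. The total displacement is $2d$. The impulse is uniformly small if $\gamma_1$ is close to $\gamma_0$, so we can then restore $k$ and $R$. By turning first, we obtain every displacement of length $2|d|$, and these generate $\mathbb R^2$. This proves (a).

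(b) Let the nearby state evolve for unit time with constant $B$. The resulting programme is close to $(\gamma_0,0)$. Cut it off so that it is unchanged near $t=0$ and equals $(\gamma_0,0)$ near $t=1$. The new programme is still close to $(\gamma_0,0)$ and has small impulse. Its control is admissible and ends at a parked state. ∎

### 3.3 Braking

**Proposition 3.5.** *Every state can be steered to a parked state.*

*Proof.* If $e$ is the axis of a circle of critical points of $h$, then $\mathrm{span}(e,\mathbb Ie)$ is a proper subspace of $\mathbb R^3$. By (H), we can choose $B_0$ with $|B_0|<\delta/2$ outside all these subspaces. Then
$$(\mathbb I\omega+B_0)\times\omega\neq0\quad\text{whenever $\omega\ne0$ is along the axis of a critical circle.} \tag{3.2}$$

Starting from the given state, change $B$ slowly to $B_0$. Let $\mathcal C$ be the closure of the set of values of $z=(\gamma,K)$ at the reachable states with $B=B_0$. By continuous dependence, $\mathcal C$ is mapped into itself by every admissible control that begins and ends at $B_0$.

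Put $\omega_0(z)=A^{-1}(K-B_0)$ and
$$E_0(z)=\tfrac12\,\omega_0\cdot A\omega_0+mgh .$$
This function is proper and bounded below, so it attains its minimum on $\mathcal C$ at some $z_*$. The trajectory $z_*(t)$, $t\ge0$, with $B\equiv B_0$ consists of minimisers. We show that it is an equilibrium with $\omega=0$.

*Step 1: first and second variations.* Under the control $B_0+\beta$ we have $\omega=\omega_0-A^{-1}\beta$, so $\dot z$ is a polynomial of degree two in $\beta$. For constant $\beta$, the function $E_0-\beta\cdot\omega_0+\frac12\beta\cdot A^{-1}\beta$ is conserved, by Lemma 2.1(i). It follows that
$$\dot E_0=\beta\cdot\alpha(z)+q_z(\beta), \tag{3.3}$$
where $\alpha$ is the derivative of $\omega_0$ along the flow with $B\equiv B_0$, and $q_z$ is a quadratic form. The only part of $\dot z$ that is quadratic in $\beta$ comes from $\tau$, and $\partial E_0/\partial K=\omega_0$. Hence
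$$q_z(\beta)=m\,\omega_0\cdot\big(Su\times(r\times a)\big),\qquad a=A^{-1}\beta,\quad u=\gamma\times a .$$

Let $\beta\in C_c^\infty((0,T),\mathbb R^3)$. For small $\varepsilon$, the control $B_0+\varepsilon\beta$ is admissible. Applied to $z_*$, it therefore gives $\int_0^T\dot E_0\,dt\ge0$.

The term of order $\varepsilon$ must vanish, so $\alpha(z_*(t))=0$. Thus $\omega$ is constant along $z_*(t)$. The term of order $\varepsilon^2$ gives
$$\int_0^T\big(\beta\cdot\alpha'(z_*(t))\zeta+q_{z_*(t)}(\beta)\big)\,dt\ge0,$$
where $\zeta$ is the first variation of $z$ and $|\zeta|\le C\int|\beta|\,dt$. Concentrate $\beta$, with fixed amplitude and direction, on an interval of length $t_1\to0$. The first term contributes only $O(t_1^2)$. We obtain the Legendre condition $q_{z_*(t)}\ge0$.

*Step 2: $s=0$ along $z_*(t)$.* Since $\omega$ is constant, so is $\sigma$, and $\gamma(t)$ is constant or periodic. By Lemma 2.1(iii), the Legendre condition says that
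$$\sigma\big[(a\cdot\gamma)\,s\cdot Su-h\,u\cdot(\gamma\times Su)\big]+(u\cdot s)(u\cdot S\dot\gamma)\ge0$$
for all values of the independent variables $a\cdot\gamma\in\mathbb R$ and $u\in\gamma^\perp$.

If $\sigma\ne0$, the coefficient of $a\cdot\gamma$ must vanish, so $s=0$.

If $\sigma=0$ and $\omega\neq0$, then $\dot\gamma\ne0$ and the inequality forces $s=c(t)S\dot\gamma$ with $c\ge0$. Hence $\dot h=c\,\dot\gamma\cdot S\dot\gamma\ge0$, and periodicity gives $c=0$.

If $\omega=0$, then (1.2) gives $\gamma\times s=0$, so again $s=0$.

*Step 3: $\omega$ is parallel to $\gamma$.* Otherwise $\gamma(t)$ traces a critical circle with axis $\omega$. On this circle $h$ is constant and $r=-h\gamma$, so
$$\tau=0,\qquad K=\mathbb I\omega+B_0+mh^2(\omega-\sigma\gamma).$$
The equation $\dot K=K\times\omega$ reduces to $(\mathbb I\omega+B_0)\times\omega=0$, contradicting (3.2).

*Step 4: $\omega=0$.* We now know that $\omega=\sigma_0\gamma_0$, with $\gamma_0$ a critical point of $h$. Suppose that $\sigma_0\neq0$. Then (1.2) gives $K\times\gamma_0=0$, so $k(0)$ is vertical.

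Apply Lemma 3.3 with $\mu\sigma_0<0$ and with $|\mu|$ and $\theta$ small. Since $R^{-1}k(0)$ is a constant multiple of $\gamma(t)$, formula (2.1) gives $B(t)=B_0+O(|\mu|+\theta)$. The control is therefore admissible by Lemma 3.2. At its end, $\gamma=\gamma_0$, the vector $K$ has changed by $\mu\gamma_0$, and $B=B_0+\mu\gamma_0$. So $E_0$ has changed by $\mu\sigma_0+O(\mu^2)$.

Now return $B$ to $B_0$ in unit time. During this time $\beta$ and $z-z_*$ are $O(\mu)$. Since $\alpha(z_*)=0$, (3.3) shows that $E_0$ changes by only $O(\mu^2)$. For small $\mu$ we have reached a point of $\mathcal C$ where $E_0<E_0(z_*)$, a contradiction.

Thus $z_*=(\gamma_0,B_0)$ is the reduction of a parked state. There are reachable states with $B=B_0$ and $z$ arbitrarily close to $z_*$. By $SE(2)$ invariance, Lemma 3.4(b) applies to them. ∎

### 3.4 Proof of Theorem 3.1

Let $\mathcal Z\cong SO(3)\times\mathbb R^2$ be the set of states with $\omega=0$ and $B=0$. By reversibility, the relation $\to$ is symmetric on $\mathcal Z$.

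For a critical point $\gamma_0$, let $U(\gamma_0)\subset\mathcal Z$ consist of the states that can be steered to a state parked over $\gamma_0$. These sets are open by Lemma 3.4(b) and continuous dependence. They cover $\mathcal Z$ by Proposition 3.5.

By Lemma 3.4(a), all elements of $U(\gamma_0)$ can be steered to one and the same parked state in $\mathcal Z$. By symmetry, they can be steered to each other. Since $\mathcal Z$ is connected, any two of its elements can be steered to each other.

Proposition 3.5 and Lemma 3.4(a) show that every state can be steered to $\mathcal Z$. By reversibility, every state can also be reached from $\mathcal Z$. Hence $X\to X'$ for all $X,X'$. ∎

**Corollary 3.6.** *For a real-analytic body, the following are equivalent:*

(i) *it is not a Chaplygin sphere;*

(ii) *from every state with $B=0$, some control that tends to zero with all its derivatives produces unbounded energy;*

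(iii) *every continuous function of $(\gamma,K)$ that is a first integral for all small constant $B$ is constant.*

*Proof.* For the Chaplygin sphere $|K|$ is conserved, so (ii) and (iii) fail. For any other body, (ii) follows by applying Theorem 3.1 repeatedly, with $\delta\to0$, $n\to\infty$ and targets of increasing energy. A function as in (iii) is conserved under small piecewise constant controls, and hence, by approximation, under admissible ones. It is therefore constant. ∎

In particular, no other analytic body has a Hamiltonisation with a non-constant Casimir that, like $K\cdot\gamma$ for the Chaplygin sphere, is the same function of $(\gamma,K)$ for all $B$.

## 4 Speed-up of nonholonomic systems with gyroscopic terms

### 4.1 The equations at high energy

Consider any system with Lagrangian (1.1) and linear constraints. We allow a free and proper symmetry action preserving $\mathcal K$, $V$, the $\eta^a$ and the constraints. Let $q$ be coordinates on the shape space, and let $v$ be quasi-velocities in an invariant orthonormal frame of the constraint distribution. As in [12], but with $B=B(t)$, the reduced equations have the form
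$$\dot q=\rho(q)v,\qquad \dot v=\Gamma(q)(v,v)+B_a\Omega^a(q)v-\dot B_a\eta^a(q)-\rho(q)^TdV(q).$$
Here $v\cdot\Gamma(v,v)=0$, and the skew-symmetric matrices $\Omega^a$ are determined by $d\eta^a$.

Put $\varepsilon=1/|v|$ and $y=(q,\varepsilon v)$, a point of the unit sphere bundle. Write $\eta(y)=(\eta^a(y))$ and $dV(y)$ for the values of these forms on $y$. Then
$$\varepsilon\dot y=F_0(y)+\varepsilon F_1(y,B)+\varepsilon^2F_2(y,\dot B),\qquad \dot\varepsilon=\varepsilon^2G(y,t), \tag{4.1}$$
where $G=\dot B\cdot\eta(y)+dV(y)$. The field $F_0$ is the purely kinetic dynamics, $F_1$ is linear in $B$, and $F_2$ is affine in $\dot B$.

A zero $y_0$ of $F_0$ is a *steady motion*. We call it *regular* if $L_0=F_0'(y_0)$ is invertible and its purely imaginary eigenvalues are algebraically simple. We cannot assume hyperbolicity, because it never holds for rolling bodies (Lemma 5.1).

#### The formal slow manifold

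Let $y_0$ be regular and let $B$ be smooth and periodic. All coefficients below are smooth functions of $t$ with the same period, and $\langle\cdot\rangle$ denotes their mean. Denote the right side of the first equation in (4.1) by $F$, and work in local coordinates at $y_0$.

There is a unique formal series $Y=y_0+\sum_{i\ge1}Y_i(t)\varepsilon^i$ such that
$$\varepsilon\,DY=F(Y,\varepsilon,t),\qquad D=\partial_t+\varepsilon^2G(Y,t)\,\partial_\varepsilon .$$
Indeed, the equation at order $\varepsilon^i$ expresses $L_0Y_i$ in terms of the earlier coefficients. In particular,
$$Y_1=-L_0^{-1}F_1(y_0,B). \tag{4.2}$$
For a function evaluated on $Y$, the operator $D$ is the derivative along (4.1).

### 4.2 From formal drift to accelerating motions

The following proposition is a periodic analogue of Kuznetsov's theorem on the realisation of formal solutions [15]. We prove it by Ważewski's method [20].

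**Proposition 4.1.** *Suppose that a formal series $\Lambda=c\,\varepsilon^{-1}+\sum_{i\ge0}\Lambda_i(t)\varepsilon^i$, with $c>0$ constant, satisfies*
$$D\Lambda=p(t)\Lambda^{-\ell}+O(\varepsilon^{\ell+1}),\qquad \kappa:=\langle p\rangle>0,$$
*for some integer $\ell\ge1$. Then (4.1) has a solution, defined for $t\geq0$, such that*
$$y\to y_0,\qquad (c|v|)^{\ell+1}\sim(\ell+1)\kappa\,t\qquad(t\to\infty).$$

*Proof. Step 1: the slow variable.* Subtracting $\Lambda^{-\ell}\int_0^t(p-\kappa)\,dt$ from $\Lambda$, we may assume that $p\equiv\kappa$. Truncate $Y$ and $\Lambda$ at order $N=2\ell+6$, and put $\mu=1/\Lambda$ and $z=y-Y$. Then $\mu=\varepsilon/c+O(\varepsilon^2)$ may replace $\varepsilon$ as a coordinate. Along true solutions,
$$\dot\mu=-\kappa\mu^{\ell+2}+O(\mu^{\ell+3}+\mu^2|z|),$$
$$\dot z=\varepsilon^{-1}L(\varepsilon,t)z+O(\varepsilon^{-1}|z|^2+\varepsilon^N),$$
where $L$ is smooth and periodic, and $L(0,t)=L_0$.

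*Step 2: splitting the linear part.* Decompose $L_0$ into a stable block, an unstable block, and one *elliptic* block for each pair of imaginary eigenvalues. Some blocks may be absent. Identify each elliptic block with $\mathbb C$, on which $L_0$ acts by multiplication by an imaginary number.

There are periodic polynomials $U=\mathrm{Id}+O(\varepsilon)$ and $\Delta=L_0+O(\varepsilon)$ in $\varepsilon$ such that
$$LU-\varepsilon DU=U\Delta+O(\varepsilon^{N+1}),$$
with $\Delta$ block diagonal and complex linear on the elliptic blocks. To see this, note that at order $\varepsilon^i$ one must solve for $U_i$ and $\Delta_i$ an equation that prescribes $[L_0,U_i]-\Delta_i$. The image of $[L_0,\cdot\,]$ contains all off-diagonal blocks, since their spectra are disjoint. It also contains the complex antilinear maps of each elliptic block. So the equation is solvable.

With $z=U\zeta$, we obtain for small $\zeta$
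$$\dot\zeta=\varepsilon^{-1}\Delta\zeta+O(\varepsilon^{-1}|\zeta|^2+\varepsilon^N). \tag{4.3}$$

*Step 3: a shrinking tube.* On the two hyperbolic blocks, let $n_j=|\zeta_j|$ be Euclidean norms for which the quadratic form of $L_0$ is definite.

On an elliptic block, $\Delta$ acts by a complex number $\Delta^{(j)}$, and $\varepsilon^{-1}\operatorname{Re}\Delta^{(j)}$ is smooth at $\varepsilon=0$. Expand it as
$$\varepsilon^{-1}\operatorname{Re}\Delta^{(j)}=\sum_{i=0}^{\ell+1}a_{ji}(t)\mu^i+O(\mu^{\ell+2}), \tag{4.4}$$
and define
$$n_j=|\zeta_j|\exp\Big(-\sum_{i=0}^{\ell+1}\mu^i\int_0^t\big(a_{ji}-\langle a_{ji}\rangle\big)\,dt\Big).$$
The exponential factor is periodic in $t$ and bounded away from $0$ and $\infty$.

Choose $M\in[\ell+3,\ell+4]$ with $\langle a_{j,\ell+1}\rangle+M\kappa\ne0$ for every elliptic block. Consider the tube
$$\mathcal T=\{\,0<\mu\le\mu_0,\ \ n_j\le\mu^M\ \text{for all } j\,\}.$$
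In $\mathcal T$ we have $\dot\mu=-\kappa\mu^{\ell+2}(1+O(\mu))$, and the remainder in (4.3) is $O(\mu^{M+\ell+2})$. Hence, on the face $n_j=\mu^M$ of an elliptic block,
$$\frac{d}{dt}\log\frac{n_j}{\mu^M}=\sum_{i=0}^{\ell+1}\langle a_{ji}\rangle\mu^i+M\kappa\mu^{\ell+1}+O(\mu^{\ell+2}). \tag{4.5}$$
The polynomial on the right is non-zero and has degree $\ell+1$. So (4.5) has a fixed sign when $\mu_0$ is small.

On the face of a hyperbolic block, the same derivative has order $1/\mu$. It is negative for the stable block and positive for the unstable one. Thus every block is either strictly *entering* (negative derivative) or strictly *exiting* (positive derivative).

*Step 4: a solution that stays in the tube.* Take initial data at $t=0$ and $\mu=\mu_0$, with zero entering components and with exiting components in the product of the balls $n_j\le\mu_0^M$. These data form a disc. Their solutions can leave $\mathcal T$ only through an exiting face, and they cross such faces transversally.

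Suppose that all of them leave. The exit time then depends continuously on the data. The exiting components at that time, rescaled to the original balls, define a retraction of the disc onto its boundary. This is impossible, so some solution stays in $\mathcal T$. If there is no exiting block, then every solution starting in $\mathcal T$ stays in it.

Along such a solution, $\frac{d}{dt}\mu^{-\ell-1}=(\ell+1)\kappa+O(\mu)$. Therefore $\mu\to0$, and the stated asymptotics follow. ∎

### 4.3 A general criterion

Define the *response matrix* $\chi$ of a regular steady motion by
$$\chi B=-\eta'(y_0)\,L_0^{-1}F_1(y_0,B),$$
where $\eta'$ is the derivative of the function $y\mapsto\eta(y)$. When $V=0$, the steady motion persists for small constant $B$ at unit speed, and $\chi B$ is the first-order change of $\eta(y)$.

**Theorem 4.2.** *Let $y_0$ be a regular steady motion, and let $B$ be smooth and periodic with $\kappa=-\langle\dot B\cdot\chi B\rangle>0$. Then there is a motion whose energy is asymptotic to $\kappa t$. If $\chi$ is not symmetric, such a $B$ exists with any period and arbitrarily small amplitude, using only two rotors.*

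*Proof.* Evaluate $\Lambda=|v|+B\cdot\eta(y_0)+\varepsilon V(q)$ on $Y$. We have
$$D|v|=-\dot B\cdot\eta(Y)-dV(Y),\qquad D(\varepsilon V)=dV(Y)+O(\varepsilon^2).$$
By (4.2), $D\Lambda=-\varepsilon\,\dot B\cdot\chi B+O(\varepsilon^2)$. Proposition 4.1 applies with $\ell=c=1$ and gives $\frac12|v|^2\sim\kappa t$.

If $\chi_{ab}\ne\chi_{ba}$, let $(B_a,B_b)$ run around a small circle in the appropriate sense, with the other components zero. ∎

## 5 Speed-up of rolling bodies

### 5.1 Steady spins

Let $\gamma_0$ be a critical point of $\Phi$. By Lemma 2.1(ii), $A\gamma_0=I_0\gamma_0$ for some $I_0>0$. Hence $\omega=\sigma\gamma_0$ is a steady motion of the purely kinetic system. These are the classical permanent rotations in the limit of infinite spin (compare [4]).

On the plane $\gamma_0^\perp$, let $H=\nabla^2\Phi(\gamma_0)$, let $\hat A$ be the restriction of $A(\gamma_0)^{-1}$, and let $\mathbb J u=\gamma_0\times u$.

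**Lemma 5.1.** *On its energy level, this steady motion has characteristic exponents $\pm i\sigma$ and the eigenvalues of $-\sigma\mathbb J\hat AH$. It is regular if and only if $\det H\neq0$ and at least one of the following holds: $\hat AH\ne H\hat A$, or $\det(\hat AH)\ne1$.*

*Proof.* Use $K_\perp$ and the deviation $\xi$ of $\gamma$ from $\gamma_0$ as coordinates on the energy level. With $B=0$,
$$\dot\gamma=(K\cdot\gamma)\,\gamma\times A^{-1}\gamma+\gamma\times A^{-1}K_\perp .$$
Lemma 2.1(ii) gives $A^{-1}\gamma=(\gamma-A^{-1}\nabla\Phi)/(\gamma\cdot A\gamma)$. Together with Lemma 2.1(iv) for $g=0$, this yields the linearised equations
$$\dot\xi=-\sigma\mathbb J\hat AH\xi+\mathbb J\hat AK_\perp,\qquad \dot K_\perp=-\sigma\mathbb JK_\perp . \tag{5.1}$$
The exponents are as stated. If $\det H\neq0$, a multiple imaginary exponent occurs exactly when $\mathbb J\hat AH$ has trace $0$ and determinant $1$. The trace vanishes exactly when $\hat A$ and $H$ commute. ∎

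In this case we call $\gamma_0$ *regular*. In particular, every non-degenerate saddle of $\Phi$ is regular.

The *order* $\ell$ of $\gamma_0$ is the order of vanishing of $w-w(\gamma_0)$ at $\gamma_0$. Since $\nabla w=Ss$, we have $\ell=1$ exactly when $s(\gamma_0)\neq0$. The order is finite for every analytic body other than a Chaplygin sphere.

### 5.2 Periodic speed-up

In what follows, $B_\parallel=B\cdot\gamma_0$, and $B_\perp$ is the projection of $B$ onto $\gamma_0^\perp$.

**Theorem 5.2.** *Let $\gamma_0$ be a regular critical point of $\Phi$ of finite order $\ell$, and let $\iota=\pm1$.*

(i) *For all $\delta$ and $n$, there is a smooth periodic control $B$ satisfying (3.1), with zero mean and values in a plane, and there is a motion such that*
$$\gamma\to\gamma_0,\qquad \iota\sigma\to+\infty,\qquad E\sim c\,t^{2/(\ell+1)},\quad c>0 .$$

(ii) *If $\ell=1$, such a motion exists for every smooth periodic $B$ for which the number*
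$$c=-\frac{m}{I_0}\Big\langle\big(Ss\cdot H^{-1}B_\perp\big)\,\dot B_\parallel\Big\rangle$$
*is positive, and then $E\sim ct$. Here $Ss$ is evaluated at $\gamma_0$.*

(iii) *The bodies that have a regular critical point of order one form an open and dense set of pairs $(\mathbb I,h)$, with the $C^2$ topology on $h$.*

*Proof.* Put $\tilde w=w-w(\gamma_0)$ and
$$P=K\cdot\gamma-m\sigma\tilde w .$$
Lemma 2.1(iv) gives the exact identity
$$\dot P=-m\dot\sigma\,\tilde w-mh\,\dot\gamma\cdot(\gamma\times S\dot\gamma). \tag{5.2}$$
We evaluate it on the formal slow manifold of the steady spin with sign $\iota$. There
$$\sigma=\iota\,I_0^{-1/2}\varepsilon^{-1}+O(1),\qquad \dot\sigma=O(1),\qquad \gamma-\gamma_0=O(\varepsilon),\qquad \dot\gamma=O(\varepsilon).$$

By Lemma 2.1(ii), $K_\perp=\sigma\nabla\Phi+B_\perp+O(\varepsilon)$. So $K_\perp$ and its derivative are $O(1)$, and the equation for $K_\perp$ in Lemma 2.1(iv) forces $K_\perp=O(\varepsilon)$. Therefore
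$$\gamma=\gamma_0+\sigma^{-1}b+O(\varepsilon^2),\qquad \dot\gamma=\sigma^{-1}\dot b+O(\varepsilon^2),\qquad b:=-H^{-1}B_\perp .$$

Let $w_i$ be the homogeneous Taylor term of degree $i$ of $\tilde w$ in normal coordinates at $\gamma_0$. Thus $w_1=0$ if $\ell\geq2$. Since $\Phi-\Phi(\gamma_0)=O(\varepsilon^2)$, Lemma 2.1(ii) gives
$$P=I_0\sigma+B_\parallel+m\,w_1(b)+O(\varepsilon).$$
By (5.2), $\dot P=O(\varepsilon)$. Hence
$$I_0\dot\sigma=-\dot B_\parallel-m\,w_1(\dot b)+O(\varepsilon). \tag{5.3}$$

Next consider the last term of (5.2), in which $S$ may be replaced by $\nabla^2h$. If $\ell\ge2$, then $s=S^{-1}\nabla w$ vanishes at $\gamma_0$ to order $\ell-1$, so $\nabla^2h$ vanishes to order at least $\ell-2$. Consequently
$$h\,\dot\gamma\cdot(\gamma\times S\dot\gamma)=\sigma^{-\ell}\,\Pi(b,\dot b)+O(\varepsilon^{\ell+1}),$$
where $\Pi$ is a polynomial that is homogeneous of degree two in $\dot b$. For $\ell=1$ the same formula holds with $\Pi=0$.

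Substituting into (5.2) and using (5.3), we obtain
$$\dot P=\sigma^{-\ell}\Big[\frac m{I_0}\,w_\ell(b)\big(\dot B_\parallel+m\,w_1(\dot b)\big)-m\,\Pi(b,\dot b)\Big]+O(\varepsilon^{\ell+1}).$$
The product $w_\ell(b)w_1(\dot b)$ is zero if $\ell\ge2$ and is a total derivative if $\ell=1$. So $\Lambda=\iota P/I_0=|\sigma|+O(1)$ has the form required in Proposition 4.1, with
$$\kappa=\iota^{\ell+1}\Big[\frac m{I_0^2}\big\langle w_\ell(b)\dot B_\parallel\big\rangle-\frac m{I_0}\big\langle \Pi(b,\dot b)\big\rangle\Big].$$
Whenever $\kappa>0$, there is therefore a motion with
$$E\sim\tfrac12I_0\big((\ell+1)\kappa t\big)^{2/(\ell+1)} .$$
For $\ell=1$ we have $w_1(b)=Ss\cdot b$, and (ii) follows.

For (i), choose $e\in\gamma_0^\perp$ with $w_\ell(e)\neq0$. Let $f(t)$ be a small multiple of $\cos2\pi t$. Let $f_1$ be a small periodic function with zero mean whose derivative is a multiple of $f^\ell-\langle f^\ell\rangle$. Take
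$$B(t)=-f(t/T)\,He+f_1(t/T)\,\gamma_0 .$$
Then $\kappa=c_1/T+c_2/T^2$, and $c_1>0$ for the right sign of $f_1$. For large $T$, we have $\kappa>0$ and (3.1) holds.

For (iii), openness follows from the implicit function theorem and Lemma 5.1. For density, start from any critical point $\gamma_0$ of $\Phi$. Criticality means that $(\mathbb I\gamma_0)_\perp=mhs$.

Perturb $\mathbb I$ so that $\gamma_0$ is not a principal axis. Restore criticality by adding to $h$ a small linear function of $\gamma$ that vanishes at $\gamma_0$. Now $s(\gamma_0)\neq0$.

Finally, add $\lambda(1-\gamma\cdot\gamma_0)$ to $h$. This preserves criticality, $s(\gamma_0)$ and $\hat A$, and replaces $H$ by $H-mh\lambda\,\mathrm{Id}$. For all small $\lambda\neq0$, $\det(\hat AH)$ is then neither $0$ nor $1$. ∎

## 6 Examples

### 6.1 Suslov problem with gyrostat

In the notation of [12], the reduced equations with variable $B$ are
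$$I_{11}\dot\Omega_1=-(I_{13}\Omega_1+I_{23}\Omega_2+B_3)\Omega_2-\dot B_1,$$
$$I_{22}\dot\Omega_2=(I_{13}\Omega_1+I_{23}\Omega_2+B_3)\Omega_1-\dot B_2 .$$
If $(I_{13},I_{23})\ne0$, the steady motions $I_{13}\Omega_1+I_{23}\Omega_2=0$ are regular. Since $\eta=(\Omega_1,\Omega_2,0)$, the third row of $\chi$ vanishes. Its third column does not, because $B_3$ displaces the steady motion.

Theorem 4.2 therefore gives linear growth of the energy (compare [3]). This occurs although the reduced system is Hamiltonian for each constant $B$ [12].

### 6.2 Chaplygin top and ellipsoids

#### The Chaplygin top

A ball of radius $\varrho$ with displaced centre of mass has $h=\varrho+d\cdot\gamma$ with $d\neq0$. Every such top is completely controllable by Theorem 3.1.

Here $w=\varrho\,d\cdot\gamma+\text{const}$, so $\ell\le2$. If the principal moments are distinct and $|d|$ is small, then $\Phi$ has a non-degenerate saddle near the middle axis. Theorem 5.2 gives $E\sim ct$ when $d$ is not along that axis, and $E\sim ct^{2/3}$ when it is.

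#### Speed-up with an invariant measure

Let $\mathbb I=I\,\mathrm{Id}$ in the previous example, and take $\gamma_0=d/|d|$. Then
$$\hat AH=\frac{mh|d|}{I+mh^2}\,\mathrm{Id},$$
and the scalar factor lies in $(0,1)$. So $\gamma_0$ is regular of order two, and speed-up occurs.

This body is a solid of revolution. For $B=0$ it preserves a volume in $(\gamma,\omega)$ whose density depends only on $\gamma$ [9]. The rotors add $A^{-1}(B\times\omega-\dot B)$ to $\dot\omega$, and this term has zero divergence. The driven system thus preserves the same volume. The absence of an invariant measure, which is identified in [2] as essential for speed-up, is not needed for accelerating motions of rolling bodies to exist.

#### The homogeneous ellipsoid

For distinct semi-axes $a_i$, we have $\Phi=\text{const}-\frac35m\sum a_i^2\gamma_i^2$. The middle axis is a non-degenerate saddle of order two, so there are motions with $E\sim ct^{2/3}$.

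### 6.3 Celtic stones

Suppose that $\gamma_0$ is a principal axis with moment $I_3$, and that $s(\gamma_0)=0$. Let $\mathbb I_\perp$, with eigenvalues $I_1,I_2$, be the restriction of $\mathbb I$ to $\gamma_0^\perp$. Assume that, at $\gamma_0$,
$$\max(I_1,I_2)<I_3\le I_1+I_2,\qquad h\,\mathrm{Id}<S<2h\,\mathrm{Id},\qquad S\,\mathbb I_\perp\neq\mathbb I_\perp S. \tag{6.1}$$
The last condition is the misalignment of the axes of curvature and inertia that characterises a Celtic stone.

**Theorem 6.1.** *Under (6.1), there are arbitrarily small periodic controls, with values in a plane, for which $E\sim ct^{2/3}$, $c>0$, on a non-empty open set of initial conditions.*

*Proof.* Put $C=S-h\,\mathrm{Id}$ and $A_0=\hat A^{-1}=\mathbb I_\perp+mh^2\,\mathrm{Id}$. Then $H=\mathbb I_\perp-I_3\,\mathrm{Id}-mhC$ is negative definite and does not commute with $\hat A$. Hence $\gamma_0$ is regular, and $a:=\operatorname{tr}(\mathbb J\hat AH)\neq0$. Its order is two, because $\nabla^2w=SC\ne0$.

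Take $\iota=\operatorname{sign}a$. The block $-\sigma\mathbb J\hat AH$ has negative trace and positive determinant, so it is stable. It remains to show that the elliptic block is entering, in the sense of the proof of Proposition 4.1.

First let $B=0$; the following stability computation is classical in substance (see [6]). The spin $\omega=\sigma\gamma_0$ is a solution for every $\sigma$, and gravity adds $mg\,\mathbb JC\xi$ to the second equation of (5.1). Let $e$ be a complex unit vector with $\mathbb Je=-ie$. First-order perturbation theory shows that the exponent $i\sigma$ becomes
$$i\sigma-i\,\frac{mg}{\sigma}\,e^*C\,(H-iA_0\mathbb J)^{-1}e+O(|\sigma|^{-3}).$$
Writing $\operatorname{adj}$ for the adjugate, we have
$$\operatorname{adj}(H-iA_0\mathbb J)\,e=(\operatorname{adj}H+A_0)\,e,$$
$$\det(H-iA_0\mathbb J)=\det A_0\,\big(\det(\hat AH)-1+ia\big).$$
The symmetric matrix $\operatorname{adj}H+A_0$ commutes with $C$. Hence $e^*C(\operatorname{adj}H+A_0)e=\Theta/2$, where
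$$\Theta=\operatorname{tr}\big(C(\operatorname{adj}H+A_0)\big)=(I_1+I_2-I_3+mh^2)\operatorname{tr}C-2mh\det C .$$
The eigenvalues of $C$ lie in $(0,h)$, so $\Theta>0$ by (6.1). The real part of the exponent is
$$-\frac{mg}{\sigma}\,\frac{a\,\Theta}{2\det A_0\,\big((\det(\hat AH)-1)^2+a^2\big)}+O(|\sigma|^{-3}).$$
In the notation (4.4), this says that $a_{j0}=0$ and $a_{j1}<0$ when $B=0$.

Now allow $B\neq0$. By (4.1), (4.2) and the recursion for $\Delta$, the coefficient $a_{j0}(t)$ is linear in $B(t)$, and $a_{j1}(t)$ is a polynomial in $B(t)$ and $\dot B(t)$. The controls of Theorem 5.2(i) have zero mean and can be taken arbitrarily small in $C^1$. For them, $\langle a_{j0}\rangle=0$ and $\langle a_{j1}\rangle<0$.

So (4.5) is negative and there is no exiting block. Every solution that starts in the tube $\mathcal T$ stays in it and accelerates, and $\mathcal T$ has non-empty interior. ∎

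**Remark 6.2.** Two questions remain open.

First, we do not know whether periodic speed-up is possible for the analytic bodies, other than Chaplygin spheres, for which $\Phi$ has no regular critical point. Corollary 3.6 gives unbounded energy for them only with non-periodic controls.

Second, we do not know whether two rotors suffice in Theorem 3.1. One does not in general: if the body has a plane of symmetry normal to the rotor axis, planar motions remain planar under every control.
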